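# Seriation in the presence of errors: polylogarithmic approximation in every $\ell_p$ norm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given an $n\times n$ dissimilarity matrix, we want the closest matrix that becomes Robinson after a simultaneous permutation of rows and columns. Nontrivial approximation guarantees were known only for the $\ell_\infty$ error. We give an $O((\log n)^{9/p})$-approximation for the $\ell_p$ error for every $p\ge1$. We also give $O(\log^9 n)$-approximations for the number of changed entries and for unit interval graph edge editing. For $\ell_\infty$, we improve the approximation factor from 16 to 5 and show that every factor below 2 is NP-hard.

## 1. Introduction

A *dissimilarity* on an $n$-element set $X$ is a symmetric function $d:X^2\to[0,\infty)$ that vanishes on the diagonal. It is *Robinson* if $X$ has a linear order, called *compatible*, such that $d(x,z)\le d(x,u)$ whenever $z$ lies between $x$ and $u$.

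Exact Robinson dissimilarities are well understood. They can be recognized in $O(n^2)$ time [20], and Carmona, Chepoi, Naves and Préa [8] describe all their compatible orders through modules and PQ-trees. Measured data are rarely exactly Robinson, so seriation leads to a fitting problem:

> Given a dissimilarity $d$, find a Robinson dissimilarity $R$ minimizing $\|d-R\|_p$.

The order is not given. We write $\|\cdot\|_0$ for the number of nonzero entries.

### Previous results

- **$p=\infty$.** Chepoi and Seston [11] gave a 16-approximation. Chepoi, Fichet and Seston [10] proved NP-hardness, including for factors below $3/2$.
- **Finite $p$.** Hardness results go back to Barthélemy and Brucker [4]; see [9, §1] for a summary of what was known. To my knowledge, the best guarantee was the factor $O(n^{2/p})$ that follows from [11] by comparing norms. Ghandehari and Janssen [16] bound the $\ell_1$ error of a *given* order in terms of its violated triples, but do not find the order.
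- **Graphs.** For $0/1$ data the problem is unit interval edge editing, which is NP-hard [5]. Cao [7] gave a fixed-parameter algorithm for it and a 6-approximation for the vertex deletion version. I know of no polylogarithmic approximation for edge editing.
- **Ultrametrics.** For this subclass of Robinson dissimilarities, Ailon and Charikar [1] obtained the factor $O((\log n\log\log n)^{1/p})$. Constant factors are now known for $p=1$ [12] and $p=0$ [13].

### New results

Let $\kappa\ge2$ be an integer. A *$\kappa$-doubling loss* is a nondecreasing function $\phi$ with $\phi(0)=0$ and $0<\phi(2t)\le\kappa\phi(t)$ for $t>0$. We assume that $d$ is rational and that $\phi$ maps rationals to rationals in polynomial time. Put
$$\operatorname{cost}(R)=\sum_{(u,v)\in X^2}\phi(|d(u,v)-R(u,v)|).$$

**Theorem 1.** For every $\kappa$-doubling loss, a randomized algorithm with expected polynomial running time always returns a Robinson dissimilarity whose cost is at most $\kappa^{O(1)}\log^9 n$ times the optimum.

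**Corollary 2.** The following approximation factors are achievable in expected polynomial time.

1. $C(\log n)^{9/p}$ for $\ell_p$ fitting, for each rational $p\ge1$. Here $C$ is an absolute constant.
2. $O(\log^9n)$ for $\ell_0$ fitting.
3. $O(\log^9n)$ for the minimum number of edge insertions and deletions that turn a graph into a unit interval graph.

*Proof.* For (1), take $\phi(t)=2^{\lfloor p\lfloor\log_2t\rfloor\rfloor}$. It is within a factor $2^{p+1}$ of $t^p$ and has $\kappa=2^{O(p)}$. For (2), take $\phi(t)=1$ for $t>0$.

For (3), let $d$ be 0 on edges and 1 on non-edges. By Roberts' theorem [21], a graph is a unit interval graph exactly when this dissimilarity is Robinson. Apply (1) with $p=1$ and output the graph $\{uv:R(u,v)<1/2\}$. It is a unit interval graph, and each edited pair has error at least $1/2$. ∎

**Theorem 3.** The $\ell_\infty$ fitting problem has a deterministic polynomial-time 5-approximation. It is NP-hard to approximate within any factor smaller than 2.

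### Method

An inequality $d(x,z)>d(x,u)$ is evidence that $u$ and $x$ lie on the same side of $z$. We first find a *tournament*, not necessarily transitive, that respects most of this evidence (§§2–5). We then convert it into an order and a matrix (§6).

The tournament comes from rounding a linear program. The difficulty is that one entry $d(x,u)$ supports constraints for many points $z$, so these constraints cannot be rounded independently. We coordinate them through a hierarchy of pivots, a robust counterpart of the decomposition around a point in [8].

Several ingredients are borrowed. Forcing relations between ordered pairs come from transitive orientation [15] and the consecutive-ones property [19]. Our path constraints are modelled on the avoiding paths of [18]. We also use padded decompositions [3, 6], quicksort on tournaments [2], and a binary search argument familiar from monotonicity testing [14].

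## 2. The relaxation

Assume $n\ge3$ and let $L=\lceil\log_2n\rceil$. We write $A\lesssim B$ if $A\le\kappa^CB$ for an absolute constant $C$. For a vector $y$, put $y(S)=\sum_{v\in S}y_v$.

A *pair* $\alpha=uv$ is an ordered pair of distinct points, and $\bar\alpha=vu$ is its reverse. A tournament $T$ contains exactly one of $\alpha,\bar\alpha$ for each $\alpha$. For distinct $z,u,x$, we say that $z$ is *$T$-between* $u$ and $x$ if exactly one of $zu,zx$ lies in $T$.

Extend $\phi$ by zero to negative numbers. Then $\phi(s+t)\le\kappa(\phi(s)+\phi(t))$ for all real $s,t$. Define
$$g_x(z,u)=\phi\big(d(x,z)-d(x,u)\big),\qquad w_z(u,v)=\sum_{x\in X}\min\{g_x(z,u),g_x(z,v)\}.$$
For all $x,y,z,u$ we have
$$g_x(z,u)\le\kappa\big(g_x(z,y)+g_x(y,u)\big).\tag{1}$$

For the analysis, fix any Robinson dissimilarity $R^*$ with a compatible order $<^*$, and put $\mathrm{OPT}=\operatorname{cost}(R^*)$. Let
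$$\epsilon^*_{uv}=\kappa\,\phi(|d(u,v)-R^*(u,v)|),\qquad e^*_v=\sum_u\epsilon^*_{uv}.$$
Then $e^*(X)=\kappa\,\mathrm{OPT}$, and
$$R^*(x,z)\le R^*(x,u)\quad\Longrightarrow\quad g_x(z,u)\le\epsilon^*_{xz}+\epsilon^*_{xu}.\tag{2}$$

If $d$ is Robinson, we return $d$. Assume it is not. Then $<^*$ violates some triple, so (2) gives $e^*(X)\ge\gamma$, where $\gamma$ is the least positive value of $g$.

For a tournament $T$ and $z\ne u$, define
$$V(z,u)=\sum_{x:\ z\text{ is }T\text{-between }u,x}g_x(z,u).$$
Call $b\in[0,\infty)^X$ a *budget* for $T$ if $V(z,u)\le b_z+b_u$ for all $z\neq u$. Theorem 1 follows from the next two propositions.

**Proposition A.** In expected polynomial time one can compute a tournament and a budget $b$ for it with $b(X)\lesssim L^7\,\mathrm{OPT}$.

**Proposition B.** From a tournament and a budget $b$, one can compute in polynomial time a Robinson dissimilarity of cost $\lesssim L^2b(X)$.

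### The linear program

There are variables $\epsilon_{uv}=\epsilon_{vu}\ge\gamma/n^2$ for $u,v\in X$, and $\delta(\alpha,\beta)$ for all pairs $\alpha,\beta$. Think of $\delta(\alpha,\beta)$ as the probability that exactly one of $\alpha,\beta$ is increasing. Put $e_v=\sum_u\epsilon_{uv}$. We minimize $e(X)$ subject to the following constraints.

**(L1)** $\delta$ is a pseudometric, and $\delta(\alpha,\beta)+\delta(\alpha,\bar\beta)=1$.

**(L2)** For $z\notin\{u,x\}$,
$$g_x(z,u)\,\delta(zu,zx)\le\epsilon_{xz}+\epsilon_{xu}.$$

**(L3)** For distinct $z,u_0,\dots,u_k$ with $k\ge 1$ such that all $w_i:=w_z(u_{i-1},u_i)$ are positive,
$$\delta(zu_0,zu_k)\le\frac{e_z}{\min_iw_i}+\sum_{i=1}^k\frac{e_{u_{i-1}}+e_{u_i}}{w_i}.$$

Constraint (L1) implies $\delta(\alpha,\bar\alpha)=1$ and $\delta(\bar\alpha,\bar\beta)=\delta(\alpha,\beta)$. To separate (L3), try every $z$ and every possible value of $\min_iw_i$, and compute shortest paths. The ellipsoid method therefore solves the program in polynomial time.

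To bound its value, take $\epsilon=\epsilon^*+\gamma/n^2$. Let $\delta(\alpha,\beta)$ be 1 if exactly one of $\alpha,\beta$ is increasing in $<^*$, and 0 otherwise. Then (L1) is clear, and (L2) follows from (2).

If the left side of (L3) is 1, then $z$ lies between $u_{i-1}$ and $u_i$ for some $i$. So $R^*(x,z)\le\max\{R^*(x,u_{i-1}),R^*(x,u_i)\}$ for every $x$. Summing (2) gives $w_i\le e_z+e_{u_{i-1}}+e_{u_i}$, and (L3) holds.

From now on $(\epsilon,\delta)$ is an optimal solution. We have shown that $e(X)\le2\kappa\,\mathrm{OPT}$.

### Padded partitions

We use the padded decomposition theorem [3, 6] in the following form. Given a pseudometric on at most $n$ points and $\Delta>0$, one can efficiently sample a partition into parts of diameter at most $\Delta$. Each closed ball of radius $t\Delta$ meets more than one part with probability at most $C_0Lt$, where $C_0\ge 1$ is absolute. Infinite distances are allowed, since distances can be truncated at $2\Delta$.

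**Lemma 4.** Given also weights $\omega_y\ge0$, one can find in expected polynomial time a partition into parts of diameter at most $\Delta$ whose *margins*
$$r(y)=\min\{\Delta,\ \text{distance from }y\text{ to the other parts}\}$$
are positive and satisfy $\sum_y\omega_y/r(y)\le O(L^2/\Delta)\sum_y\omega_y$.

*Proof.* Let $N=4C_0Ln$. With probability at least $3/4$, every $y$ has $\Delta/r(y)\le N$. Moreover,
$$\mathbb E\min\{\Delta/r(y),N\}\le1+\int_1^N\frac{C_0L}{s}\,ds=O(L^2).$$
By Markov's inequality, a sample has the required properties with probability at least $1/2$. Repeat until it does. ∎

## 3. A hierarchy of pivots

Let $\eta=1/100$. We build a rooted tree whose nodes are subsets $U\subseteq X$. Each node has a *pivot* $q=q_U\in U$, and its children partition $U\setminus\{q\}$. Each node also has a reference pair $F_U$, called its *frame*. The root is $X$, with an arbitrary frame. A node $U$ is processed in three steps.

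**Step 1: the pivot.** If $|U|\le2$, choose any $q\in U$. Otherwise, let $\beta(y)$ be the average of $\delta(yu,yv)$ over distinct $u,v\in U\setminus\{y\}$. The chain $yu,yv,uv,uy$ and (L1) give
$$\delta(yu,yv)+\delta(vy,vu)+\delta(uv,uy)\ge1.$$
So the average of $\beta$ is at least $1/3$. Since $\beta\le1$, at least $|U|/9$ points have $\beta\ge1/4$. Among them, choose $q$ with the smallest $e_q$. In all cases,
$$|U|\,e_q\le9e(U).\tag{3}$$

**Step 2: groups.** Apply Lemma 4 to $U\setminus\{q\}$ with
$$\rho(u,v)=\min\{\delta(qu,qv),\delta(qu,vq)\},\qquad\Delta=\eta,\qquad\omega_v=e_v+e_q+|U|\epsilon_{qv}.$$
Here $\rho$ is a pseudometric because reversal is an isometry of $\delta$. Call the parts *groups*, and let $r(v)\le\eta$ be the margins. Set $r(q)=\eta$, and put $a_v=\omega_v/r(v)$ for all $v\in U$. By (3), $\omega(U)\le19e(U)$. Hence
$$a(U)\lesssim L^2e(U).\tag{4}$$

**Step 3: children.** For each group $G$, pick $y\in G$ and choose $F_G\in\{qy,yq\}$ with $\delta(F_G,F_U)\le1/2$. For each $u\in G$, exactly one of $qu,uq$ is within $\eta$ of $F_G$. Call it the *spoke* $s(u)$ and put it in $T$.

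Split $G$ into $\{u:s(u)=qu\}$ and $\{u:s(u)=uq\}$. Each of these sets, if nonempty, becomes a child of $U$ with frame $F_G$.

The symbols $q,r,a,s$ always refer to the node under discussion.

**Lemma 5.** The tree has depth $O(L)$. For $u,v\in U\setminus\{q\}$ the following hold.

- **(a)** If $u$ lies in the child $K$, then $\delta(s(u),F_K)\le\eta$ and $\delta(F_K,F_U)\le1/2$.
- **(b)** $\delta(s(u),\overline{s(v)})\ge\max\{r(u),r(v)\}$. This distance is at least $1-2\eta$ if $u,v$ lie in the same group.
- **(c)** If $u,v$ lie in different children, then $\delta(qu,qv)\ge\max\{r(u),r(v)\}$.
- **(d)** $|r(u)-r(v)|\le\delta(qu,qv)$.

*Proof.* Part (a) holds by construction.

If $u,v$ lie in different groups, then $\rho(u,v)\ge\max\{r(u),r(v)\}$. This gives (b), (c) and (d). If they lie in the same group, then $\delta(s(u),s(v))\le2\eta$. This gives (b) and (c), while (d) holds because $r$ is 1-Lipschitz for $\rho$ on a group.

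For the depth, let $|U|=m\ge3$ and let a child have $k$ points. Any two of them satisfy $\delta(qu,qv)\le2\eta$. Since $\beta(q)\ge1/4$,
$$\frac{k(k-1)}{(m-1)(m-2)}\le\frac{3/4}{1-2\eta}<0.81.$$
Thus $k-1\le0.9(m-1)$. ∎

In particular, $\sum_Uy(U)\le O(L)\,y(X)$ for every nonnegative vector $y$.

The *home* of a pair is the smallest node containing both its points. At its home, the pair either contains the pivot or joins two different children. Pairs of the first kind are already oriented. We call those of the second kind *sibling pairs*.

## 4. Orienting the sibling pairs

Fix a non-leaf node $U$. For a sibling pair with home $U$, put $r(zu)=\max\{r(z),r(u)\}$. Let
$$J=L+3,\qquad M=120\kappa(4J+2).$$
The *level* $\theta_v$ of $v\in U\setminus\{q\}$ is the least number $2^j$, $j\in\mathbb Z$, that is at least $M(a_v+a(U)/|U|)$. There are at most $J$ distinct levels.

For $u,v$ in the same child $K$, define their *thickness*
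$$t(u,v)=\sum_{x\in K}\min\{g_x(q,u),g_x(q,v)\}\le w_q(u,v).$$

For each level $\theta$, form a graph on $U\setminus\{q\}$. Join $u,v$ if they lie in the same child and $t(u,v)\ge\theta$, and give this edge length $(a_u+a_v)/t(u,v)$. Apply Lemma 4 to its shortest-path metric, with weights $a$ and $\Delta=1/M$. Let $\mathcal Q_\theta$ be the partition and $r_\theta$ its margins.

Let $\mathcal P_\theta$ be the common refinement of all $\mathcal Q_{\theta'}$ with $\theta'\le\theta$, and write $\mathcal P_\theta(u)$ for the part containing $u$. These partitions refine the children and become finer as $\theta$ grows. Finally, put
$$c_v=\theta_v+\sum_\theta\frac{2a_v}{r_\theta(v)}.$$
By Lemma 4 and (4),
$$\sum_vc_v\lesssim JL^2M\,a(U)\lesssim L^6e(U).\tag{5}$$

**Lemma 6.** Let $u,v$ lie in the same child $K$.

- **(a)** If $v\notin\mathcal P_\theta(u)$, then $t(u,v)\le\max\{\theta,c_u,c_v\}$.
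- **(b)** If $v\in\mathcal P_\theta(u)$, then $r(v)\le2r(u)$.
- **(c)** If $z$ lies in another child and $v\in\mathcal P_{\theta_z}(u)$, then $\delta(zu,zv)\le6\kappa\,r(zu)/M$.

*Proof.* (a) Suppose $t(u,v)\ge\theta$ and, by symmetry, $a_u\ge a_v$. Some $\mathcal Q_{\theta'}$ with $\theta'\le\theta$ cuts the edge $uv$. Hence $r_{\theta'}(u)\le2a_u/t(u,v)$, and so $t(u,v)\le c_u$.

(b) We may assume $u\ne v$. There is a path $u=u_0,\dots,u_k=v$ in $K$ with
$$t_i:=t(u_{i-1},u_i)\ge\theta,\qquad\sum_i\frac{a_{u_{i-1}}+a_{u_i}}{t_i}\le\frac1M.$$
Let $r^*=\max_ir(u_i)$. By (L3) for a single edge,
$$\delta(qu_{i-1},qu_i)\le\frac{e_q+e_{u_{i-1}}+e_{u_i}}{t_i}\le r^*\,\frac{a_{u_{i-1}}+a_{u_i}}{t_i}.$$
By Lemma 5(d), $r$ varies by at most $r^*/M$ along the path. Hence $r(v)\le r^*\le2r(u)$.

(c) Use the same path with $\theta=\theta_z$. By (L2) and Lemma 5(c),
$$\sum_{x\in K}g_x(q,z)\le\frac{e_q+e_z}{r(z)}\le a_z\le\frac\theta M.$$
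By (1), $g_x(q,y)\le\kappa(g_x(q,z)+g_x(z,y))$. Take the minimum over $y\in\{u_{i-1},u_i\}$ and sum over $x\in K$. This gives
$$t_i\le\kappa\theta/M+\kappa\,w_z(u_{i-1},u_i).$$
So $w_z(u_{i-1},u_i)\ge t_i/(2\kappa)$, and (L3) yields
$$\delta(zu,zv)\le2\kappa\Big(\frac{e_z}\theta+\sum_i\frac{e_{u_{i-1}}+e_{u_i}}{t_i}\Big)\le\frac{2\kappa(r(z)+r^*)}M\le\frac{6\kappa\,r(zu)}M.\qquad∎$$

A *move* changes a sibling pair $zu$ in one of two ways. It replaces $u$ by a point of $\mathcal P_{\theta_z}(u)$, or it replaces $z$ by a point of $\mathcal P_{\theta_u}(z)$. Moves are reversible, so they divide the sibling pairs into *classes*. The reverse of a class is a different class, because neither coordinate ever leaves its child.

**Lemma 7.** If $\alpha=zu$ and $\alpha'=z'u'$ are in the same class, then
$$r(z')\le2r(z),\qquad r(u')\le2r(u),\qquad\delta(\alpha,\alpha')\le r(\alpha)/10.$$

*Proof.* Each coordinate stays in one part of the coarsest partition $\mathcal P_\theta$. Lemma 6(b) gives the first two inequalities.

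Starting from $\alpha$, make moves that strictly lower the level of a coordinate for as long as possible. After at most $2J$ moves we reach a pair $z_0u_0$. Put $A=\mathcal P_{\theta_{u_0}}(z_0)$ and $B=\mathcal P_{\theta_{z_0}}(u_0)$. Then $z_0$ has minimum level in $A$, and $u_0$ has minimum level in $B$.

Since higher levels give finer partitions, $A\times B$ is closed under moves. So it contains the class, and $\theta_{z_0},\theta_{u_0}$ are the minimum levels of the two coordinates over the whole class.

The same procedure started from $\alpha'$ therefore ends at a pair $z_0'u_0'\in A\times B$ with the same two levels. Two moves lead from $z_0u_0$ through $z_0'u_0$ to $z_0'u_0'$. Thus at most $4J+2$ moves join $\alpha$ to $\alpha'$. By Lemma 6(c), each has $\delta$-length at most $12\kappa\,r(\alpha)/M$. The choice of $M$ finishes the proof. ∎

Call a sibling pair $\alpha$ *forced* if one of the following holds:

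- **(F1)** $\delta(\alpha,s(v))\le r(\alpha)/10$, where $v$ is one of the two points of $\alpha$;
- **(F2)** $\delta(\alpha,F_U)\le1/10$.

The pair $s(v)$, respectively $F_U$, is a *witness* for $\alpha$.

**Lemma 8.** No class contains pairs $\alpha,\beta$ such that $\alpha$ and $\bar\beta$ are both forced.

*Proof.* Suppose it does, with witnesses $\mu$ for $\alpha$ and $\nu$ for $\bar\beta$. By Lemma 7, $\delta(\mu,\bar\nu)\le3/10$. If either witness is $F_U$, then Lemma 5(a) gives $\delta(\mu,\nu)\le1/2+\eta$. This contradicts (L1).

So both pairs are forced by (F1), say $\mu=s(v)$ and $\nu=s(v')$. Since $r(\beta)\le2r(\alpha)$, we get $\delta(\mu,\bar\nu)\le\frac4{10}r(\alpha)$. By Lemma 5(b), $v$ and $v'$ lie in different children. Thus they occupy different coordinates of $\alpha$ and $\beta$. Lemma 7 now gives $\max\{r(v),r(v')\}\ge r(\alpha)/2$, which contradicts Lemma 5(b). ∎

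From each two mutually reverse classes, put one into $T$, choosing so that every forced pair lies in $T$. Lemma 8 makes this possible. Doing so at every node completes the tournament.

We record one consequence:
$$\text{if }\alpha\text{ has home }U\text{ and }\delta(\alpha,F_U)\le1/10,\text{ then }\alpha\in T.\tag{6}$$
For sibling pairs this is (F2). For pairs containing the pivot, it holds because the reverse of a spoke is at distance at least $1/2-\eta$ from $F_U$.

## 5. Proof of Proposition A

For a node $U$ with pivot $q$ and for $x,v\in U$, define
$$\epsilon^U_{xv}=(\epsilon_{xv}+\epsilon_{qx}+\epsilon_{qv})\Big(\frac1{r(x)}+\frac1{r(v)}\Big),$$
$$h_U(x,v)=\phi\big(\min\{d(q,x),d(q,v)\}-d(x,v)\big).$$
Note that $h_U$ is symmetric. For $x,v\in X$, put
$$\sigma(x,v)=\sum_{U\ni x,v}\epsilon^U_{xv}+\sum_{U\ni v}\epsilon_{xq_U}.$$
We have $\sum_{x,v\in U}\epsilon^U_{xv}\le2a(U)$. So (3) and (4) give
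$$\sum_{x,v}\sigma(x,v)\le\sum_U\big(2a(U)+|U|e_{q_U}\big)\lesssim L^3e(X).\tag{7}$$

The next lemma shows that $\sigma$ pays for all violations except those of one special form.

**Lemma 9.** Let $z$ be $T$-between $u$ and $x$, and let $U$ be the smallest node containing $z,u,x$. Then one of the following holds.

- **(i)** $g_x(z,u)\le1000\kappa^3\big(\sigma(x,z)+\sigma(x,u)\big)$.
- **(ii)** The points $u,x$ lie in one child of $U$ and $z$ lies in another. Moreover, $x\notin\mathcal P_{\theta_z}(u)$ and $g_x(z,u)\le\kappa^2h_U(u,x)$.

*Proof.* Suppose (i) fails. Put $d_0=d(x,u)$ and $D=d(x,z)-d_0>0$. Then
$$\Gamma:=\phi(D/8)>1000\big(\sigma(x,z)+\sigma(x,u)\big).$$
Let $q=q_U$ and $\tau=\min\{r(x),\max\{r(z),r(u)\}\}$. By the definition of $\sigma$,
$$\epsilon_{xz},\ \epsilon_{xu},\ \epsilon_{qx},\ \epsilon_{qz},\ \epsilon_{qu}\le\tau\Gamma/1000.$$
Also $\epsilon_{xq'}\le\Gamma/1000$ whenever $q'$ is the pivot of a node containing $z$.

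By *using row $y$* we mean applying (L2) in the form
$$d(y,v)-d(y,v')\ge D/8\quad\Longrightarrow\quad\delta(vv',vy)\le(\epsilon_{yv}+\epsilon_{yv'})/\Gamma.$$
If $v'=y$, this distance is simply zero. Write $\alpha\approx\beta$ for $\delta(\alpha,\beta)\le\tau/500$. Say that two pairs *agree* if both or neither lie in $T$. By hypothesis, $zu$ and $zx$ disagree.

Row $x$ gives $zu\approx zx$. If $z=q$, then Lemma 5(c) puts $u,x$ in the same child, so $qu$ and $qx$ agree. Hence $z\ne q$.

**Case 1: $d(x,q)>d_0+3D/4$.** Then $q\notin\{u,x\}$, and row $x$ gives $qu\approx qx$. By Lemma 5(c), $u$ and $x$ lie in the same child. By minimality of $U$, the point $z$ lies in another child. Since $zu$ and $zx$ disagree, no move joins them, so $x\notin\mathcal P_{\theta_z}(u)$.

If $d(q,u)\ge d_0+D/4$, then $h_U(u,x)\ge\phi(D/4)$ and (ii) holds. Suppose instead that $d(q,u)<d_0+D/4$. There are two subcases.

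- If $d(q,z)\le d_0+D/2$, row $q$ gives $xz\approx xq$. Thus $zu\approx zx\approx qx\approx qu$. By (F1), $zx$ agrees with $qx$, and $zu$ agrees with $qu$. The pairs $qx$ and $qu$ agree because $u,x$ share a child.
- If $d(q,z)>d_0+D/2$, row $q$ gives $zu\approx zq$. By (F1), both $zu$ and $zx$ agree with $zq$.

In both subcases $zu$ and $zx$ agree, a contradiction.

**Case 2: $d(x,q)\le d_0+3D/4$.** Row $x$ gives $zu\approx zx\approx zq$. We show that $zv$ agrees with $zq$ for each $v\in\{u,x\}$, which is again a contradiction. This is trivial if $v=q$. It follows from (F1) if $z,v$ lie in different children.

Otherwise, let $K_1\supset\dots\supset K_m$ be the path in the tree from the child of $U$ containing $z,v$ down to the home of $zv$. Let $q_i$ and $F_i$ be the pivot and frame of $K_i$. Assume $zq\in T$; if $qz\in T$, replace every $F_i$ by its reverse in the argument below. By Lemma 5(a), $\delta(yq,F_1)\le\eta$ for all $y\in K_1$.

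We prove by induction that $\delta(F_i,F_1)\le3\eta$. Let $i<m$, so that $z,v\in K_{i+1}$.

- If $d(x,q_i)\le d_0+7D/8$, row $x$ gives $\delta(zq_i,zx)\le1/500$. Hence $\delta(zq_i,zq)\le2/500$.
- Otherwise, row $x$ puts both $q_iv$ and $q_iq$ within $1/500$ of $q_ix$. Hence $\delta(q_iv,q_iq)\le2/500$.

In either case, some pair formed by $q_i$ and a point of $K_{i+1}$ is within $2\eta$ of $F_1$. By Lemma 5(a), either $F_{i+1}$ or its reverse is within $3\eta$ of $F_1$. The second option would give $\delta(F_{i+1},F_i)\ge1-6\eta>1/2$, contrary to Lemma 5(a). This completes the induction.

Finally, $\delta(zv,F_m)\le2/500+\eta+3\eta<1/10$. By (6), $zv$ agrees with $zq$. ∎

It remains to pay for the violations of type (ii). For this we use the order $<^*$. Fix a non-leaf node $U$, and put $f_v=c_v+e^*_v$ for $v\in U\setminus\{q\}$.

**Lemma 10.** Let $u$ lie in the child $K$, let $\theta$ be a level, and let $\lambda\ge\max\{\theta,f_u\}$. Then
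$$\sum_{x\in K\setminus\mathcal P_\theta(u),\ f_x\le\lambda}h_U(u,x)\lesssim\lambda.$$

*Proof.* Let $Y$ consist of the points in this sum that lie on one fixed side of $u$ in $<^*$. It suffices to bound the sum over $Y$, and we may assume $Y\neq\emptyset$. Let $y\in Y$ be nearest to $u$ in $<^*$. For every $x\in Y$ we have $R^*(x,y)\le R^*(x,u)$, so (2) gives $g_x(y,u)\le\epsilon^*_{xy}+\epsilon^*_{xu}$.

Splitting the difference $d(x,q)-d(x,u)$ at the value $\max\{d(x,u),d(x,y)\}$ gives
$$h_U(u,x)\le g_x(q,u)\le\kappa\big(\min\{g_x(q,u),g_x(q,y)\}+g_x(y,u)\big).$$
The sum over $Y$ is therefore at most $\kappa(t(u,y)+e^*_y+e^*_u)$. By Lemma 6(a), this is at most $3\kappa\lambda$. ∎

For $x$ in a child $K$, let $\vartheta(x)$ be the largest level not exceeding $f_x$. It exists because $\theta_x\le f_x$. Define
$$N(x)=\{u\in K\setminus\mathcal P_{\vartheta(x)}(x):f_u\le f_x\},\qquad b^U_u=f_u+\sum_{x:\,u\in N(x)}h_U(u,x).$$
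Lemma 10 and the symmetry of $h_U$ give $\sum_{u\in N(x)}h_U(u,x)\lesssim f_x$. With (5), this yields
$$\sum_ub^U_u\lesssim\sum_uf_u\lesssim L^6e(U)+e^*(U).\tag{8}$$

Now fix $z\ne u$. For every $x$ of type (ii), the node $U$ in Lemma 9 is the home of $zu$. Put $\lambda=\max\{\theta_z,f_u\}$.

- The points $x$ with $f_x\le\lambda$ contribute $\lesssim\lambda\le f_z+f_u$ to $V(z,u)$, by Lemma 10.
- If $f_x>\lambda$, then $\vartheta(x)\ge\theta_z$. So $\mathcal P_{\vartheta(x)}$ also separates $u$ from $x$, and $u\in N(x)$. These points contribute at most $\kappa^2b^U_u$.

Define
$$b_v=\sum_x\sigma(x,v)+\sum_{U:\,v\in U\setminus\{q_U\}}b^U_v.$$
Adding the contributions of type (i), we obtain $V(z,u)\lesssim b_z+b_u$. By (7) and (8), $b(X)\lesssim L^7\,\mathrm{OPT}$. After scaling by $\kappa^{O(1)}$, the vector $b$ is a budget.

This particular budget depends on $R^*$, but $T$ does not. The algorithm computes a budget for $T$ of minimum total by linear programming. Proposition A follows. ∎

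## 6. Proof of Proposition B

Write $u\to v$ for $uv\in T$. *Quicksort* chooses a pivot in the current set, places its in-neighbours on its left and its out-neighbours on its right, and recurses on both sides. It produces a linear order $<$ and a binary search tree on $X$. In this section and the next, ancestors refer to this new tree, and each point is its own ancestor. We use two facts.

- If $u<v$ and one is an ancestor of the other, then $u\to v$.
- For $u\le v$, the lowest common ancestor $\operatorname{lca}(u,v)$ lies in $[u,v]$ and is an ancestor of every point of $[u,v]$.

### From the tournament to an order

In a tournament on $m$ points, fewer than $m/4$ points have out-degree above $7m/8$. Indeed, among $k$ such points one has in-degree at least $(k-1)/2$, so $(k-1)/2<m/8-1$. The same holds with the two degrees exchanged.

So at least half of the points of the current set $S$ have both degrees at most $7|S|/8$ within $S$. Among these, choose a pivot $q$ with the smallest budget. Then $|S|b_q\le2b(S)$, and the tree has depth $O(L)$. Writing $A(v)$ for the set of ancestors of $v$, we get
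$$\sum_vb(A(v))=O(L)\,b(X).$$

Let $\xi_x(v)$ be the maximum of 0 and all values $d(x,z)-d(x,u)$ such that $z,u\in A(v)$ and $z$ is $T$-between $u$ and $x$. Then
$$\sum_{v,x}\phi(\xi_x(v))\le\sum_v\ \sum_{z\ne u\in A(v)}(b_z+b_u)=O(L^2)\,b(X).\tag{9}$$

We claim that
$$x<z<u\ \text{ and }\ z,u\in A(v)\quad\Longrightarrow\quad d(x,z)-d(x,u)\le2\xi_x(v).$$
We have $z\to u$. If $x\to z$, the claim is immediate. Otherwise $q=\operatorname{lca}(x,z)$ differs from both $x$ and $z$, and $x\to q\to z\to x$. Also $q\in A(v)$, so $q\to u$. Thus $z$ is $T$-between $q$ and $x$, and $q$ is $T$-between $u$ and $x$. Both $d(x,z)-d(x,q)$ and $d(x,q)-d(x,u)$ are therefore at most $\xi_x(v)$, which proves the claim.

For arbitrary $x<z<u$, let $m=\operatorname{lca}(z,u)$. Apply the claim to $z,m\in A(z)$ and to $m,u\in A(u)$, omitting a step if its two points coincide. This gives $d(x,z)-d(x,u)\le2\xi_x(z)+2\xi_x(u)$. The case $u<z<x$ is symmetric.

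Put $\xi(x,v)=2\max\{\xi_x(v),\xi_v(x)\}$. This function is symmetric, and (9) gives $\sum_{x,v}\phi(\xi(x,v))\lesssim L^2b(X)$. Whenever $z$ lies weakly between $x$ and $u$,
$$d(x,z)\le d(x,u)+\xi(x,z)+\xi(x,u).\tag{10}$$

### From the order to a matrix

Identify $X$ with $\{1,\dots,n\}$ in the order $<$. Let $\zeta(i,j)$ be the least $\tau\ge0$ with this property: in every interval $I$ containing $j$, fewer than half of the indices $k\in I$ have $\xi(i,k)>\tau$. Taking $I=\{j\}$ shows that $\xi\le\zeta$.

Fix $i$ and $\tau\ge0$. The set $\{j:\zeta(i,j)>\tau\}$ is covered by intervals in which at least half of the indices $k$ have $\xi(i,k)>\tau$. A minimal subcover contains each point at most twice. Hence
$$\#\{j:\zeta(i,j)>\tau\}\le4\,\#\{k:\xi(i,k)>\tau\}.$$
So in each row, the $(4m-3)$-th largest value of $\zeta$ is at most the $m$-th largest value of $\xi$. It follows that $\sum\phi(\zeta)\le4\sum\phi(\xi)$.

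Let $i'\le i<j\le j'$. The interval $[j,j']$ contains both $j$ and $j'$. So some $k$ in it satisfies both $\xi(i,k)\le\zeta(i,j)$ and $\xi(i',k)\le\zeta(i',j')$. Three applications of (10) give
$$\begin{aligned}
d(i,j)&\le d(i,k)+2\zeta(i,j),\\
d(i,k)&\le d(i',k)+\zeta(i,j)+\zeta(i',j'),\\
d(i',k)&\le d(i',j')+2\zeta(i',j').
\end{aligned}$$
Therefore $d(i,j)-3\zeta(i,j)\le d(i',j')+3\zeta(i',j')$.

For $i'<j'$, define
$$R(i',j')=\max\Big\{0,\ \max_{i'\le i<j\le j'}\big(d(i,j)-3\zeta(i,j)\big)\Big\},$$
and extend $R$ symmetrically with zero diagonal. Then $R$ is Robinson, and $|d-R|\le3\zeta$ above the diagonal. Hence $\operatorname{cost}(R)\lesssim L^2b(X)$. This proves Proposition B and Theorem 1. ∎

## 7. The $\ell_\infty$ error: proof of Theorem 3

### The algorithm

For $\Lambda\ge0$, look for a tournament in which $zu$ and $zx$ agree whenever $d(x,z)>d(x,u)+\Lambda$. This is a system of linear equations over $\mathbb F_2$. Let $\Lambda$ be the least value for which it is solvable. It is either 0 or a difference of two entries of $d$, so it can be found in polynomial time.

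If the optimal error is $\varepsilon$, a compatible order of an optimal solution shows that $\Lambda\le2\varepsilon$.

Take a solution $T$ and run quicksort with arbitrary pivots. Write $a\Rightarrow b$ if $a=b$ or $a\to b$. The equations imply:
$$\text{if }a\Rightarrow b\Rightarrow c,\text{ then }\max\{d(a,b),d(b,c)\}\le d(a,c)+\Lambda.\tag{11}$$

We claim that $d(u,v)\le d(x,y)+5\Lambda$ whenever $x\le u<v\le y$. Let $q=\operatorname{lca}(x,y)$. By symmetry, assume $u<q$. Let $m=\operatorname{lca}(x,u)$. Applying (11) to the triples $(x,q,y)$, $(x,m,q)$ and $(m,u,q)$ gives
$$d(x,q)\le d(x,y)+\Lambda,\quad d(m,q)\le d(x,y)+2\Lambda,\quad d(u,q)\le d(x,y)+3\Lambda.\tag{12}$$

*Suppose $v\le q$.* If $u\to v$, then $d(u,v)\le d(u,q)+\Lambda$. Otherwise, $k=\operatorname{lca}(u,v)$ satisfies $k\to v\to u$ and $u\to k\Rightarrow q$. Then $d(u,v)\le d(u,k)+\Lambda\le d(u,q)+2\Lambda$. In both cases the claim follows from (12).

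*Suppose $q<v$.* Let $m'=\operatorname{lca}(v,y)$ and consider the pairs
$$P_0=uv,\quad P_1=mv,\quad P_2=xv,\quad P_3=xm',\quad P_4=xy.$$
If $i\le 3$ and $P_i\in T$, then $d(P_i)\le d(P_{i+1})+\Lambda$ by (11). So the claim holds if $P_0,\dots,P_3$ all lie in $T$.

Otherwise, let $P_i=ab$ be the first that does not. Then $q\to b\to a$, so
$$d(u,v)\le d(a,b)+i\Lambda\le d(a,q)+(i+1)\Lambda.$$
By (12), this is at most $d(x,y)+4\Lambda$ for $i\le2$, and at most $d(x,y)+5\Lambda$ for $i=3$. The claim is proved.

For $x<y$, set
$$R(x,y)=\max\Big\{0,\ \max_{x\le u<v\le y}d(u,v)-\tfrac52\Lambda\Big\}.$$
This defines a Robinson dissimilarity with $\|d-R\|_\infty\le\frac52\Lambda\le5\varepsilon$.

### Hardness

The unit interval sandwich problem is NP-complete [17]. Given edge sets $E_1\subseteq E_2$ on $X$, it asks whether some unit interval graph $(X,E)$ satisfies $E_1\subseteq E\subseteq E_2$. Let $d$ be 0 on $E_1$, 1 on $E_2\setminus E_1$, and 2 on all other pairs.

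If such an $E$ exists, let $R$ be $1/2$ on $E$ and $3/2$ on all other pairs. Then $R$ is Robinson and has error $1/2$.

Conversely, if a Robinson dissimilarity $R$ has error less than 1, then $E=\{uv:R(u,v)\le1\}$ solves the sandwich problem. It is therefore NP-hard to distinguish optimum at most $1/2$ from optimum at least 1. ∎

## 8. Open questions

The exponent 9 in Theorem 1 has not been optimized. I do not know whether $\ell_1$ or $\ell_0$ fitting admits a constant factor, as it does for ultrametrics. For $\ell_\infty$, the best polynomial-time factor lies between 2 and 5 unless P = NP.
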